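# Universal thermodynamics of a strongly interacting Fermi gas: convergent few-body bounds at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The virial expansion obtains the equation of state of a resonant Fermi gas from few-body physics, but it is useful only well above the superfluid transition. We construct a cluster expansion that has no restriction on temperature. Its $n$th coefficient involves at most $n$ atoms of each spin, and the coefficients are moments of a positive measure. The first $n$ coefficients give an upper and a lower bound on the pressure, with no fitted or unknown constants. We prove that the gap between the bounds is $O[(\ln n/n)^{1/3}]$ at every fugacity, in the normal phase, at the transition and in the superfluid. The estimate holds in three dimensions at any scattering length, including unitarity, and is uniform in the zero-range limit. The main step is a cutoff-independent bound on the zeros of a pair generating function. We also obtain a closed-form upper bound on the pressure, and convergent enclosures of the energy, entropy and thermometry curve of a trapped gas.

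## 1. Introduction

A two-component Fermi gas at a broad Feshbach resonance has no interaction length scale. Its thermodynamics is contained in one universal function, $h(\zeta)=\Omega/\Omega^{(1)}$. This is the ratio of the thermodynamic potential to its ideal-gas value at inverse fugacity $\zeta=1/z$. It has been measured accurately [1, 2], and superfluidity sets in near $z\simeq12$ [2].

Hu, Liu and Drummond [3] compared the data with the main strong-coupling theories. They found that refining these theories does not bring them systematically closer to experiment. They also found the fourth-order virial expansion to be accurate up to $z\simeq1.7$ in a uniform gas, and conjectured that higher orders might reach the transition. These error estimates came from the experiment itself.

The fourth and fifth virial coefficients have since been computed [4–6]. Padé resummation extends the useful range [7], although without error bounds. Borel-resummed diagrammatic Monte Carlo is accurate in the normal phase [8], and the summation of the cluster series in the degenerate regime is listed as an open question in [9]. On the rigorous side, Goto [10] recently proved stability of the zero-range gas and the existence of its ground-state energy density. Certified hierarchies [11] and efficient algorithms [12] have been developed for lattice models. A resonant gas additionally requires estimates that survive when the lattice spacing vanishes and the on-site attraction diverges.

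In this paper we show that connected few-body coefficients determine the whole equation of state, with error bounds that need no experimental input. There are three main results. First, a deformation of the fugacity turns the cluster series into a moment problem, and so gives two-sided bounds on the pressure. Second, these bounds converge at every temperature, uniformly in the lattice spacing. Third, they carry over to the trapped functions $E(T)$, $S(T)$ and $T(T_i)$, which were reconstructed from data in [3].

Several ingredients have precedents. Moment bounds based on Lee–Yang zeros were developed for the Ising model in [13]. A Lee–Yang theorem covering the attractive Hubbard model was proved by Rayudu, Misawa, Zhao and Takahashi [14], and we give a direct proof of the matrix variant needed here. Inequality (12) is a time-dependent form of Goto's supersolution argument [10]. Section 3.2 adapts the barrier method of Marcus, Spielman and Srivastava [15]. The new ingredients are the deformation, the two-sided treatment of high momenta, and a barrier estimate that remains finite at unitarity.

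Section 2 defines the expansion and locates its zeros. Section 3 states and proves the bounds for a uniform gas. Sections 4 and 5 treat the trapped gas and its thermometry, and Section 6 discusses the limitations.

## 2. Theoretical framework

### 2.1. Model

We set $\hbar=2m=k_BT=1$. Consider a periodic cubic lattice with spacing $\ell$, volume $V$ and $\mathcal N=V/\ell^3$ sites. For any even dispersion $\eta_k$, let

$$
H[\eta]=\sum_{k\sigma}\eta_k n_{k\sigma}-g\sum_r n_{r\uparrow}n_{r\downarrow},\qquad
g=\frac U{\ell^3},\qquad \frac1U=\int\frac1{2\epsilon}-\frac1{8\pi a_s}. \tag{1}
$$

Here $\epsilon_k=2\ell^{-2}\sum_i(1-\cos k_i\ell)$, and $\int$ means $\int d^3k/(2\pi)^3$ over the Brillouin zone. The physical Hamiltonian is $H=H[\epsilon]$. The pressure is $P=\lim_{V\to\infty}V^{-1}\ln{\rm Tr}\,z^Ne^{-H}$, and the zero-range gas is reached by taking $\ell\to0$ afterwards.

In finite-volume formulas, $\int$ stands for the Riemann sum and $V$ is taken sufficiently large. The coupling $U$ keeps its infinite-volume value. The positive constants $C,c,\ell_0$ depend only on $1/a_s$, so they are pure numbers at unitarity. We always assume $\ell\le\ell_0$.

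Since $4k^2/\pi^2\le\epsilon_k\le k^2$, rescaling the momentum gives

$$
\int\frac1{\epsilon(\epsilon+K^2)}\le\frac CK,\qquad
\int\frac{\ln(1+\epsilon/K^2)}{\epsilon^2}\le\frac CK,\qquad
\int\Big(\frac1\epsilon-\frac1{\epsilon+E}\Big)\ge c\sqrt E . \tag{2}
$$

The last inequality requires $\ell^2E\le1$.

### 2.2. A deformed cluster expansion

Choose a momentum $K\ge2$ and put

$$
\gamma_k=\frac{K^2}{K^2+\epsilon_k},\qquad s=1-K^{-4},\qquad
A^\dagger=\sum_k\gamma_kc^\dagger_{k\uparrow}c^\dagger_{-k\downarrow}.
$$

The ordinary virial expansion gives each atom a weight $x$ and expands in $x$. We add a pair source of strength $a=\sqrt{x(1-x)}$:

$$
\mathcal M(x)=e^{aA^\dagger}\prod_{k\sigma}(x\gamma_k)^{n_{k\sigma}}\,e^{aA},\qquad
\Xi^\pm(x)={\rm Tr}\big[z_\pm^Ne^{-H[\eta^\pm]}\mathcal M(x)\big]. \tag{3}
$$

The two choices of parameters are

$$
(z_-,\eta^-)=(z,\epsilon),\qquad (z_+,\eta^+)=(z/s,\ \epsilon+\ln\gamma).
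$$

Both satisfy $\epsilon/2\le\eta^\pm\le\epsilon$. The cluster coefficients $p_j^\pm$ are defined by

$$
\varphi^\pm(x)=V^{-1}\ln\Xi^\pm(x)=\sum_{j\ge1}\frac{(-1)^{j-1}}j\,p_j^\pm x^j. \tag{4}
$$

We omit the label $\pm$ when an argument applies to both.

**The coefficient $p_j$ involves at most $j$ atoms of each spin.** To see this, note that only equal powers $q$ of $A$ and $A^\dagger$ contribute to the trace. Such a term carries a factor $x^{N_\uparrow+N_\downarrow-q}(1-x)^q$, with $q\le\min(N_\uparrow,N_\downarrow)$. Its order in $x$ is therefore at least $\max(N_\uparrow,N_\downarrow)$.

Like a virial coefficient, $p_j$ is a connected quantity, and we use its infinite-volume value. It is bounded uniformly in $V$ by Section 3.4, so any limit point may be used.

### 2.3. Determinant representation

For a time step $\tau$, write [16]

$$
e^{\tau gn_\uparrow n_\downarrow}=\tfrac12\sum_\pm(1\pm\alpha n_\uparrow)(1\pm\alpha n_\downarrow),\qquad \alpha^2=e^{\tau g}-1 .
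$$

Both spins then evolve with the same real one-body matrix $B_t$. It is a product of factors $e^{-\tau\eta}$ and $1\pm\alpha\Pi_r$, where $\Pi_r$ projects on site $r$. We write $\langle\cdot\rangle$ for the average over the independent signs, followed by $\tau\to0$, and set $B=B_1$. Then

$$
\Xi(x)=\big\langle\det(1-x+xMM^\dagger)\big\rangle,\qquad M=1+G,\qquad G=z\gamma^{1/2}B\gamma^{1/2}. \tag{5}
$$

To verify (5), move the factors $\gamma^{1/2}$ from $\mathcal M$ into the evolution and use the Nambu spinor $(c_\uparrow,c_\downarrow^\dagger)$. The evolution is represented by ${\rm diag}(G,(G^\dagger)^{-1})$, with scalar factor $\det G$. The remaining insertion has scalar factor $x^{\mathcal N}$ and matrix

$$
\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}x&0\\0&1/x\end{pmatrix}\begin{pmatrix}1&0\\a&1\end{pmatrix}
=\begin{pmatrix}1&a/x\\a/x&1/x\end{pmatrix}.
$$

The free-fermion trace is thus

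$$
\det\begin{pmatrix}1+G&aG/x\\a&1+xG^\dagger\end{pmatrix}
=\det\big[1+x(G+G^\dagger+GG^\dagger)\big],
$$

as claimed.

The basic object below is the pair generating function

$$
f_t(w)=\big\langle\det(1+vB_twB_t^\dagger)\big\rangle, \tag{6}
$$

where $v\ge0$ is a fixed matrix. It is a linear combination of minors of $w$, and hence is affine along every rank-one direction.

We may also replace $B$ by $\hat B=1\oplus B$ on a doubled space. With $J=(1,\sqrt{z\gamma})$ we have $M=J\hat BJ^\dagger$. Therefore

$$
\langle\det(1+MwM^\dagger)\rangle=f_1(J^\dagger wJ)\quad\text{for }v=J^\dagger J. \tag{7}
$$

### 2.4. Reality of the zeros

**For Hermitian $w$,**

$$
f_t(yw)=\prod_j[1+y\rho_j(w)] \tag{8}
$$

**with real $\rho_j(w)$, which are non-negative when $w\ge0$.**

To prove this, fix $|\phi|<\pi/2$. Let $\mathcal D$ be the set of complex matrices $w$ for which $e^{i\phi}w$ has positive definite Hermitian part. The polynomial $\det(1+v^{1/2}wv^{1/2})$ has no zero in $\mathcal D$. The set $\mathcal D$ is invariant under $w\to OwO^\dagger$ for invertible $O$, so the factors $e^{-\tau\eta}$ preserve this property.

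For a random factor, let $f$ be zero-free in $\mathcal D$ and take $w\in\mathcal D$. Rank-one affinity gives

$$
f\big((1+\xi\Pi_r)w(1+\bar\xi\Pi_r)\big)=c_0+c_1\xi+c_2\bar\xi+c_3|\xi|^2 .
$$

This does not vanish on the disc $|\xi|\le\alpha<1$. The average over $\xi=\pm\alpha$ is $c_0+c_3\alpha^2$. If the average were zero, the function would be odd on the boundary circle. Its winding number would then be odd, forcing a zero inside the disc. Averaging therefore preserves zero-freeness. So does the limit $\tau\to0$, by Hurwitz's theorem and $f_t(0)=1$.

Now homogenize $f_t$ as $\omega^df_t(w/\omega)$, where $d$ is the matrix dimension. Suppose that $w$ is Hermitian, ${\rm Im}\,\omega>0$ and $\delta>0$. Then $(w+i\delta)/\omega$ belongs to $\mathcal D$ with $\phi=\arg\omega-\pi/2$. Letting $\delta\to0$ shows that this real monic polynomial in $\omega$ has only real zeros, which is (8). For $w\ge0$ and $y\ge0$ we have $f_t(yw)\ge1$, so $\rho_j\ge0$.

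The homogenized polynomial is thus *hyperbolic*, with eigenvalues $\rho_j$. We use two standard theorems on hyperbolic polynomials.

* The ordered eigenvalues do not decrease when one adds an element whose eigenvalues are non-negative [17].
* A symmetric convex function of the eigenvalues is a convex function of the argument [18].

It follows that the homogeneous polynomials

$$
\Theta_n(w)=\sum_j\rho_j(w)^n \tag{9}
$$

are **non-negative, increasing and convex on $w\ge0$**.

Finally, apply (7) with $w=x/(1-x)$ times the identity. Together with (5) and (8), it gives

$$
\Xi(x)=\prod_{i=1}^{\mathcal N}(1+x\lambda_i),\qquad\lambda_i\ge-1,\qquad p_j=V^{-1}\sum_i\lambda_i^j. \tag{10}
$$

The cluster coefficients are therefore moments of a positive measure.

### 2.5. Evolution equation and a closed-form bound

Let $\partial_O$ denote the derivative with respect to $w$ in the direction $O$. Directions are held fixed in higher derivatives. For Hermitian $w$,

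$$
\partial_tf_t=-\partial_{\mathcal Lw}f_t-g\sum_r\partial_{\Pi_r}\partial_{w\Pi_rw}f_t,\qquad
\mathcal Lw=\eta w+w\eta-g\sum_r\Pi_rw\Pi_r . \tag{11}
$$

To derive this, let $e$ be the unit vector at site $r$ and put $u=we$. One sign average adds

$$
\alpha^2\big(w_{rr}\partial_{ee^\dagger}+\partial_{eu^\dagger}\partial_{ue^\dagger}\big)f .
$$

Affinity along $(e+\xi u)(e^\dagger+\xi'u^\dagger)$ for all $\xi,\xi'$ gives $\partial_{eu^\dagger}\partial_{ue^\dagger}f=-\partial_{ee^\dagger}\partial_{uu^\dagger}f$, and (11) follows.

The operator $\mathcal L$ is the two-body Hamiltonian. Its semigroup $e^{-t\mathcal L}w=\langle B_twB_t^\dagger\rangle$ preserves positivity. On translation-invariant matrices it acts as $(\mathcal Lw)_k=2\eta_kw_k-U\int w$.

For $w\ge0$, the mixed derivative in (11) is non-negative, because each term in the average is a positive multiple of a $2\times2$ Gram determinant. Hence $f_t(e^{-(1-t)\mathcal L}w)$ does not increase with $t$, and

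$$
f_1(w)\le\det(1+v\,e^{-\mathcal L}w). \tag{12}
$$

This yields a bound valid at every temperature. **If $u_k>0$ is even and $U\int(2u)^{-1}\le1$, then**

$$
V^{-1}\ln{\rm Tr}\,z^Ne^{-H[\eta]}\le\int\ln\big[1+2ze^{-\eta}+z^2e^{2(u-\eta)}\big]. \tag{13}
$$

To show this, generate $B$ with $H[u]$ and use $\gamma=e^{u-\eta}$ in $M$. By the Golden–Thompson inequality, the trace is at most $\langle\det MM^\dagger\rangle$. Scaling $w$ to infinity in (7) and (12) gives

$$
\langle\det MM^\dagger\rangle\le\frac{\det\langle MwM^\dagger\rangle}{\det w}.
$$

Choose $w=1/(\gamma u)$. We have $\langle B\rangle=e^{-u}$. Also $\mathcal L(1/u)=2-U\int u^{-1}\ge0$, so $e^{-\mathcal L}(1/u)\le1/u$. Therefore $\langle MwM^\dagger\rangle\le w(1+2ze^{-\eta}+z^2\gamma^2)$, which proves (13).

## 3. Bounds for a uniform Fermi gas

### 3.1. Statement of the result

For a real polynomial $\pi(\lambda)=\sum_{j=1}^n\pi_j\lambda^j$, write $\pi[p]=\sum_j\pi_jp_j$. Define

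$$
\begin{aligned}
P_n^+&=\inf\{\pi[p^+]:\ \pi(\lambda)\ge\ln(1+s\lambda)\ \text{for all }\lambda\ge-1\},\\
P_n^-&=\sup\{\pi[p^-]:\ \pi(\lambda)\le\ln(1+s\lambda)\ \text{for all }\lambda\ge-1\}-\delta_K,
\end{aligned} \tag{14}
$$

where

$$
\delta_K=\int\frac1{\epsilon(\epsilon+K^2)}\ \xrightarrow{\ \ell\to0\ }\ \frac1{4\pi K}.
$$

These numbers depend only on systems of at most $n+n$ atoms. At fixed $K$ they improve monotonically with $n$.

**Theorem.** *For every $1/a_s\in\mathbb R$, $z>0$, $K\ge2$, $n\ge2$ and $\ell\le\ell_0$,*

$$
P_n^-\le P\le P_n^+ , \tag{15}
$$

$$
P_n^+-P_n^-\le\frac{C(1+z)}K+C(1+z)^6K^{14}\exp\Big[-\frac{cn}{(1+z)K^3}\Big]. \tag{16}
$$

*In particular, for large $n$ the choice $K^3=cn/[6(1+z)\ln n]$ gives*

$$
P_n^+-P_n^-\le C(z,a_s)\Big(\frac{\ln n}n\Big)^{1/3}, \tag{17}
$$

*uniformly in $\ell$. The same statements hold for every zero-range limit point of the pressure and the coefficients.*

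The unspecified constants enter only the rate. They are not needed to evaluate (15). Dividing (15) by the ideal-gas pressure gives bounds on $h(\zeta)$.

The extremal problems (14) are of the classical type treated by Gaussian quadrature. For example, the one-point rule with $\lambda_*=p_3^+/p_2^+$ gives

$$
P\le sp_1^+-\frac{p_2^+}{\lambda_*^2}\big[s\lambda_*-\ln(1+s\lambda_*)\big].
$$

The proof has three parts. We bound the $\lambda_i$ from above, compare $\varphi^\pm(s)$ with $P$, and approximate the logarithm by polynomials.

### 3.2. A cutoff-independent bound on the zeros

**For both families of coefficients,**

$$
0\le1+\lambda_i\le\Lambda\equiv C(1+z)^2K^2 , \tag{18}
$$

where we take $\Lambda\ge1$.

The difficulty is that $U$ is tuned to a two-body threshold. An estimate that enlarged $U$ by any fixed factor would introduce a binding energy of order $\ell^{-2}$. We therefore keep the two-body evolution exact and estimate only the last term of (11).

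**Barrier estimate.** Let $v>0$ and $w_t>0$, for $0\le t\le1$, be translation invariant, with

$$
\dot w_t=\mathcal Lw_t-\kappa_tU,\qquad \kappa_t\ge\kappa>0,\qquad w_t\le b. \tag{19}
$$

Suppose that $y_0>0$ satisfies

$$
y_0vw_0<1,\qquad\int\frac{y_0vw_0}{1-y_0vw_0}\le\frac\kappa{2b}. \tag{20}
$$

Then the eigenvalues of $f_1$ obey $\rho_j(w_1)<e/y_0$.

To prove this, let $W_t(w)=-\ln f_t(-w)=\sum_n\Theta_n(w)/n$. In the region $0<y<1/\max_j\rho_j(w_t)$, define

$$
F=\frac{W_t(yw_t)}V,\qquad m=y\partial_yF,\qquad
X=gy\,\partial_{\Pi_r}W_t,\qquad Y=\frac y{\ell^3}\,\partial_{w_t\Pi_rw_t}W_t .
$$

All derivatives of $W_t$ are evaluated at $yw_t$. By translation invariance, $X$ and $Y$ do not depend on $r$. Both are positive.

Because the $\Theta_n$ are increasing, all four functions have non-negative Taylor coefficients in $y$. Summing over $r$ gives $Y=(y/V)\partial_{w_t^2}W_t$. Since $w_t^2\le bw_t$, the function $bm-Y$ also has non-negative coefficients.

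For any $\theta>0$, introduce the direction $\Gamma=\theta g\Pi_r+\ell^{-3}w_t\Pi_rw_t$. Both summands have rank one, so only the cross term survives in $\partial_\Gamma^2e^{-W_t}$. The function $e^{-W_t(w)}=f_t(-w)$ also satisfies (11). With (19), this gives the exact identity

$$
\partial_tF=-\kappa_tX+\frac{(\theta X+Y)^2-y^2\partial_\Gamma^2W_t}{2\theta}. \tag{21}
$$

Each $\Theta_n$ is convex, so **every Taylor coefficient of $\partial_\Gamma^2W_t$ in $y$ is non-negative**. We may therefore drop this term both in (21) and after applying $y\partial_y$ to (21). We do so at fixed $\theta$, and then choose $\theta=Y/X$ at the point considered. The result is

$$
\begin{aligned}
\partial_tF&\le-\kappa X+2bXm,\\
\partial_tm&\le(2bm-\kappa)\,y\partial_yX+2bX\,y\partial_ym .
\end{aligned}
$$

Along the curve $\dot y=-2bXy$ with $y(0)=y_0$, these inequalities become

$$
\frac{dF}{dt}\le-\kappa X,\qquad\frac{dm}{dt}\le(2bm-\kappa)\,y\partial_yX. \tag{22}
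$$

Condition (20) says that $m\le\kappa/2b$ initially. By Gronwall's inequality this persists. Since $0\le F\le m$, the first inequality in (22) gives $\int X\,dt\le1/2b$. Hence $y(t)\ge y_0/e$.

Moreover, $Vm=\sum_jy\rho_j/(1-y\rho_j)$ stays bounded, so the curve cannot reach a zero. It continues to $t=1$, and the barrier estimate follows.

**Choice of the barrier.** Let $\eta=\eta^\pm$ and

$$
\varkappa(E)=\frac1U-\int\frac1{2\eta+E}.
$$

By (2), we can fix $E\ge2$, depending only on $a_s$, such that $\varkappa(E)\ge1$. The Cauchy–Schwarz inequality then gives $\mathcal L>-E$ on translation-invariant matrices. Put

$$
E'=E+2K^2,\qquad R=\frac1{2\eta+E},\qquad\gamma'=\frac{E'}{2\eta+E'}\ge\gamma .
$$

Direct substitution gives

$$
(\mathcal L+E)R=U\varkappa(E),\qquad(\mathcal L+E')\gamma'=E'U\varkappa(E'). \tag{23}
$$

We also have $1\le\varkappa(E')\le CK$, $\int R\gamma'\le CK$ and $\int R^2\le C$. Two estimates follow.

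First, (23) implies

$$
\gamma'=\frac{\varkappa(E')}{\varkappa(E)}\,\frac{E'(\mathcal L+E)}{\mathcal L+E'}\,R.
$$

On the spectrum of $\mathcal L$, both $E'/(\mathcal L+E')$ and $(\mathcal L+E)^2e^{-\mathcal L}$ are bounded by $C$. Hence

$$
\int\gamma'e^{-\mathcal L}\gamma'\le CK^2. \tag{24}
$$

Second, let $\Delta(t)=U\int e^{-t\mathcal L}\gamma'\ge0$. By (23), its Laplace transform at $E$ equals $\varkappa(E)^{-1}\int R\gamma'$. For $t\le1$, Duhamel's formula therefore gives

$$
(e^{-t\mathcal L}\gamma')_k\le1+\int_0^1\Delta(t')\,dt'\le1+e^E\int R\gamma'\le CK. \tag{25}
$$

Now take $v=\gamma$ and

$$
w_t=e^{-(1-t)\mathcal L}\gamma'+Ke^{E(1-t)}R .
$$

By (23) and (25), this satisfies (19) with $\kappa=K$ and $b=CK$. By (24), $\int vw_0\le CK^2$, so (20) holds with $y_0=c/K^2$. Since $w_1\ge\gamma$, the eigenvalues of $\langle\det(1+y\gamma B\gamma B^\dagger)\rangle$ are at most $CK^2$.

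It remains to pass from $B$ to $M$. The numbers $1+\lambda_i$ are the eigenvalues associated with $v=w=J^\dagger J$, and

$$
J^\dagger J\le2\,{\rm diag}(1,z\gamma).
$$

The eigenvalues increase with $w$. They also increase with $v$, because exchanging $v$ and $w$ only reverses the order of the factors in $B$. Replace both matrices by this upper bound. The generating function then factorizes as

$$
(1+4y)^{\mathcal N}\big\langle\det(1+4yz^2\gamma B\gamma B^\dagger)\big\rangle .
$$

Its eigenvalues are at most $\max(4,Cz^2K^2)$, which proves (18).

### 3.3. Comparison with the pressure

**In the limit $V\to\infty$,**

$$
P-\frac{Cz}K\le\varphi^-(s)\le P+\delta_K,\qquad
P\le\varphi^+(s)\le P+\frac{Cz}K+\delta_K. \tag{26}
$$

To show this, define

$$
D=-\sum_{k\sigma}\ln(s\gamma_k)\,n_{k\sigma}\ge0,\qquad
\Psi(\theta)=V^{-1}\ln{\rm Tr}\,z^Ne^{-H+\theta D}.
$$

The two Gibbs weights in (3) correspond to $\theta=0$ and $\theta=1$, and $\Psi(0)\to P$.

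*Upper bounds.* The positive operator $\mathcal M(s)$ factorizes over the pairs $(k\uparrow,-k\downarrow)$. It equals $s\gamma_k\le1$ on singly occupied states. On the empty and doubly occupied states it is

$$
\begin{pmatrix}1&a\gamma_k\\a\gamma_k&s\gamma_k^2\end{pmatrix}.
$$

The larger eigenvalue is at most

$$
1+\frac{a^2\gamma_k^2}{1-s\gamma_k^2}\le1+\frac1{\epsilon_k(\epsilon_k+K^2)}.
$$

Thus $\limsup_V V^{-1}\ln\|\mathcal M(s)\|\le\delta_K$. It follows that $\varphi^-(s)\le\Psi(0)+\delta_K$ and $\varphi^+(s)\le\Psi(1)+\delta_K$.

*Lower bounds.* Each term $(A^\dagger)^qe^{-D}A^q$ contributes non-negatively to the trace, so we may keep only $q=0$. Jensen's inequality then gives $\varphi^-(s)\ge\Psi(0)-\Psi'(0)$. The Golden–Thompson inequality,

$$
{\rm Tr}\,z^Ne^{-H+D}e^{-D}\ge{\rm Tr}\,z^Ne^{-H},
$$

gives $\varphi^+(s)\ge\Psi(0)$.

*Size of the error.* The function $\Psi$ is convex and non-negative, so

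$$
\Psi'(0)\le\Psi(1)-\Psi(0)\le\Psi(K)/K.
$$

It remains to prove $\Psi(K)\le Cz$. Apply (13) with $\eta=\epsilon+K\ln(s\gamma)$ and

$$
u=\epsilon+E_0-\chi,\qquad\chi=K\ln(1+\epsilon/K^2)+2\ln(1+\epsilon).
$$

For $E_0\ge9$ we have $\chi\le3\sqrt\epsilon\le(\epsilon+E_0)/2$. By (2),

$$
\int\Big(\frac1u-\frac1\epsilon\Big)\le\int\Big(\frac1{\epsilon+E_0}-\frac1\epsilon+\frac{2\chi}{\epsilon^2}\Big)\le C-c\sqrt{E_0}.
$$

A sufficiently large $E_0$, independent of $K$ and $\ell$, therefore makes $u$ admissible. Since $u>0$ and $u-\eta\le E_0+1-2\ln(1+\epsilon)$, inequality (13) gives

$$
\Psi(K)\le2ze^{E_0+1}\int(1+\epsilon)^{-2}\le Cz .
$$

This proves (26). By (10), $\varphi(s)=V^{-1}\sum_i\ln(1+s\lambda_i)$ with $\lambda_i\ge-1$. The bounds (15) now follow from (14) and (26).

### 3.4. Rate of convergence

We use the identity

$$
\ln(1+x\lambda)=x\lambda-\lambda^2\int_0^x\frac{t\,dt}{1+t\lambda}. \tag{27}
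$$

By (5) and (24),

$$
p_1=2z\int\gamma e^{-\eta}+z^2\int\gamma e^{-\mathcal L}\gamma\le C\Lambda .
$$

The vacuum term in (3) gives $\varphi(1/2)\ge0$. At $x=1/2$, the integral in (27) is at least $1/(8\Lambda)$ on the interval (18). Hence

$$
p_2\le4\Lambda p_1\le C\Lambda^2. \tag{28}
$$

For $j\ge2$ we also have $|p_j|\le\Lambda^{j-2}p_2$. Every coefficient is thus bounded uniformly in $V$ and $\ell$.

Let $q=\lfloor n/2\rfloor-1$, and let $T_q$ be the Chebyshev polynomial. For $0<t\le s$, define

$$
Q_t(\lambda)=\frac{T_q\big(1-2(1+\lambda)/\Lambda\big)}{T_q\big(1+2(1-t)/(t\Lambda)\big)} .
$$

Then $Q_t(-1/t)=1$. Since ${\rm arccosh}(1+2y)\ge\sqrt y$ for $0\le y\le1$, we have

$$
|Q_t|\le2\exp\big[-q/(K^2\sqrt\Lambda)\big]
$$

on the interval (18). For all $\lambda\ge-1$,

$$
\frac{1-Q_t^2}{1+t\lambda}\ \le\ \frac1{1+t\lambda}\ \le\ \frac{1+Q_t^2\,t(1+\lambda)/(1-t)}{1+t\lambda}.
$$

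Both outer numerators vanish at $\lambda=-1/t$. The outer expressions are therefore polynomials of degree at most $2q$.

Inserting them in (27) at $x=s$ gives an admissible polynomial for each problem in (14). On the interval (18), each differs from the logarithm by at most

$$
4\lambda^2\Lambda K^8\exp\big[-2q/(K^2\sqrt\Lambda)\big].
$$

Sum over the $\lambda_i$ and use (26) and (28). This gives (16), and (17) follows by substitution.

These two polynomials do not depend on $V$ or $\ell$, and all the inequalities are linear in the $p_j$. They therefore pass to every limit point as $V\to\infty$ and then $\ell\to0$. This completes the proof of the theorem.

One consequence is that few-body universality implies thermodynamic universality. If the $p_j^\pm$ have zero-range limits for all $j$ and $K$, as is assumed for ordinary virial coefficients, then (15) and (17) force the pressure to have one too.

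## 4. Bounds for a trapped Fermi gas at unitarity

### 4.1. Limits of the ordinary virial series

**In a finite trap, the ordinary series for $\Omega-\Omega^{(1)}$ diverges for $z>e^{\epsilon_0}$.** Here the lattice spacing is nonzero, and $\epsilon_0$ is the lowest one-body level, which is non-degenerate. For a harmonic trap on a fine lattice, the threshold is approximately $e^{3\hbar\omega/2k_BT}$, close to one.

To show this, include the trap in $B$, so that the partition function is $Z(z)=\langle\det(1+zB)^2\rangle$. The determinant is multilinear in the independent signs. By Parseval's identity, $Z$ at real $z$ is at least the sum of the squared linear coefficients. At $z=-e^{\epsilon_0}$ this gives

$$
Z\ge g\sum_r|\phi_0(r)|^4\prod_{j>0}\big(1-e^{\epsilon_0-\epsilon_j}\big)^2>0,
$$

where $\phi_0$ is the lowest orbital and the $\epsilon_j$ are the one-body levels. The ideal partition function vanishes at this point, so $\ln(Z/Z^{(1)})$ is singular there.

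This argument does not decide the conjecture of [3] when the thermodynamic and zero-range limits are taken coefficient by coefficient. The bounds of Section 3 do not depend on that conjecture.

### 4.2. Local density approximation

Let $\Phi(z)=P\lambda_T^3/(2k_BT)$ be the reduced pressure of the zero-range gas, where $\lambda_T$ is the thermal wavelength. For central fugacity $z_0$, define

$$
I_j=\int_0^\infty r^j\,\Phi(z_0e^{-r^2})\,dr.
$$

The local-density formulas of [1, 3] read

$$
\Big(\frac{T_F}T\Big)^3=\frac{12I_0}{\sqrt\pi},\qquad
\frac E{Nk_BT}=\frac{6I_2}{I_0},\qquad
\frac S{Nk_B}=\frac{8I_2}{I_0}-\ln z_0. \tag{29}
$$

They involve only positive integrals of the pressure, so the bounds never have to be differentiated.

At each local fugacity, use $\max(P_n^-,0)$ as the lower bound. Use the smaller of $P_n^+$ and (13) as the upper bound. With the function $u$ of Section 3.3, the latter is at most $Cz$. Dominated convergence then shows that the resulting intervals for $I_0$ and $I_2$ shrink to the exact values.

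Thus (29) gives convergent enclosures of the curves $E(T)$, $S(T)$ and $E(S)$ within the local density approximation. This includes clouds with a superfluid core.

## 5. Thermometry

An adiabatic sweep relates $T$ to the temperature $T_i$ of an ideal gas with the same entropy. The ideal-gas entropy is a known, continuous and strictly increasing function of $T_i/T_F$. An interval for $S$ therefore gives an interval for $T_i/T_F$.

For each $z_0$, Section 4.2 consequently supplies a rectangle in the $(T_i/T_F,\,T/T_F)$ plane that contains the exact local-density calibration point. The rectangle shrinks to this point as $n\to\infty$. The calibration curve that [3] obtained from measurements is thus fixed by few-body coefficients, on both sides of the characteristic temperature $T\simeq0.19\,T_F$ reported there.

## 6. Conclusions and outlook

We have constructed a few-body expansion that bounds the pressure of the three-dimensional resonant Fermi gas from both sides and converges at every temperature. The pair source makes the zeros of the generating function real. The barrier estimate keeps them away from the origin as the interaction range vanishes. No assumption about the phase or the nature of the transition is needed.

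The result has clear limits. It requires equal masses and equal chemical potentials. We have not evaluated the coefficients numerically, and we do not claim that low orders compete with Monte Carlo results. The proved rate is slow, comparable to the surface correction of a finite box, and its constants grow with fugacity. Uniqueness of the zero-range limit is reduced to a few-body statement, which we have not proved.

The $1/K$ error in (16) reflects the $1/k^4$ tail of the momentum distribution. Removing this leading contribution while keeping the two inequalities would be a natural way to accelerate the expansion.
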